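\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmq}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\one}{\mathbf 1}
\newcommand{\ov}{\overline v}
\newcommand{\uv}{\underline v}
\DeclareMathOperator{\sech}{sech}

\title{\bf Front propagation directed by a line of fast diffusion: critical sizes and waiting times in strips of any width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We consider a reaction-diffusion equation of ignition type in a strip of width $L$, which exchanges mass with a line of large diffusivity $D$. Dietrich and Roquejoffre showed that, for large $L$, data whose size does not depend on $D$ trigger an invasion at a speed of order $\sqrt D$. They placed the waiting time roughly between $D^{1/7}$ and $D^{1/2}$. We treat all widths. There are two explicit numbers $L_1<L_2$ such that the size needed for invasion is of order $D^{1/2}$ if $L<L_1$, of order $D^{1/3}$ if $L_1\le L<L_2$, and bounded exactly when $L>L_2$. At $L=L_2$ it is logarithmic, under a nondegeneracy condition. For convex-concave reactions we obtain an asymptotic equivalent in all four cases. For every $L>L_2$ and every ignition term, the waiting time of large fixed data is equivalent to a constant times $D^{1/3}$.
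\end{abstract}

\section{Introduction, statement of the problem}

\subsection{Model and question}
Given positive numbers $d,D,\mu,L$, consider, for $t>0$, $x\in\R$ and $-L<y<0$, the system
\begin{equation}\label{sys}
\begin{aligned}
&u_t-Du_{xx}=v(t,x,0)-\mu u, &\qquad& v_t-d\Delta v=f(v),\\
&dv_y(t,x,0)+v(t,x,0)=\mu u, && v_y(t,x,-L)=0.
\end{aligned}
\end{equation}
The line $y=0$ is the road and the strip is the field. As in \cite{DR}, $f$ is a smooth ignition term: for some $\theta\in(0,1)$ it vanishes on $[0,\theta]\cup\{1\}$ and is positive on $(\theta,1)$, and $f'(1)<0$. Initial data are measurable and compactly supported, with $0\le\mu u_0,v_0\le1$. We speak of \emph{extinction} if $(\mu u,v)\to(0,0)$ uniformly as $t\to\infty$, and of \emph{invasion} if $(\mu u,v)\to(1,1)$ locally uniformly.

For large $D$, we ask how large a datum must be to cause invasion, and how long it takes for the road to direct the propagation.

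\subsection{Motivation}
The model is due to Berestycki, Roquejoffre and Rossi \cite{BRR}, who found a spreading speed of order $\sqrt D$ for Fisher-KPP reactions in a half-plane. For \eqref{sys}, Dietrich \cite{D} proved that the travelling waves have speed $c(D)\sim c_\infty\sqrt D$. The Cauchy problem was studied by Dietrich and Roquejoffre \cite{DR}. We use one of their results (Theorems 2.3 and 4.1, in the numbering of the arXiv version).

\medskip
\noindent{\bf Theorem A} (\cite{DR}). {\it There are $\delta_0>0$ and $M>0$, independent of large $D$, such that if
\begin{equation}\label{launch}
\mu u(t,x)\ge 1-\delta_0,\quad v(t,x,y)\ge1-\delta_0\qquad\text{for }|x|\le M\sqrt D,\ -L\le y\le 0
\end{equation}
at some time $t$, then invasion occurs, with speed $c(D)$ in both directions.}

\medskip
We may assume $\delta_0<1-\theta$ and $M\ge1$. The \emph{waiting time} $T_D$ is the infimum of the times at which \eqref{launch} holds. It is finite if and only if invasion occurs.

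The main result of \cite{DR}, Theorem 2.4, concerns large $L$. It provides $M',\delta'$ independent of $D$ such that $v_0>1-\delta'$ for $|x|<M'$ implies $T_D\le D^{1/2}h(D)+O(1)$, for any $h(D)\to\infty$. Theorem 2.5 there gives $T_D\ge C_\kappa D^{1/7-\kappa}$ for all $\kappa>0$, and the authors ask how these bounds can be reconciled. It is also natural to ask for which $L$ data of bounded size suffice, and what happens for the other widths.

\subsection{A formal computation}
For large $D$ the road is at first nearly empty. So $v$ is close to the solution $w$ of
\begin{equation}\label{empty}
w_t-d\Delta w=f(w),\qquad (dw_y+w)|_{y=0}=0,\qquad w_y|_{y=-L}=0,\qquad w|_{t=0}=v_0 .
\end{equation}
A zone of length $r$ that burns during a time $t$ produces a mass of order $rt$. The road spreads this mass over a length $\sqrt{Dt}$, so that $u\approx r\sqrt{t/D}$. The road matters once this is of order one.

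Start from a zone of length $R$. If it expands, then $r\approx t$ and the road matters at $t\approx D^{1/3}$. If it recedes at a positive speed, it lasts a time $t\approx R$, and one needs $R\approx D^{1/3}$. If it dies in bounded time, one needs $R\approx D^{1/2}$. We prove below that all three scenarios occur, and we locate the transitions between them.

\section{Main results, discussion}

\subsection{Two critical widths}
Let $F(s)=\int_0^sf$. For $m\in(\theta,1)$, let $b(m)\in(0,m)$ solve $b^2=2d(F(m)-F(b))$, and set
\[
\ell(m)=\int_{b(m)}^m\sqrt{\frac{d}{2(F(m)-F(s))}}\,ds,\qquad
A(m)=\int_0^m\min\Big(s,\sqrt{2d(F(m)-F(s))}\Big)ds .
\]
We define
\[
L_1=\min_{\theta<m<1}\ell(m),\qquad L_2=\min_{\theta<m<1}\frac{A(m)}{F(m)} .
\]
These numbers depend only on $f$ and $d$, and $0<L_1<L_2$ by Lemma \ref{widths}. A \emph{steady state} is a solution $p(y)$ of \eqref{empty} with values in $[0,1]$. Steady states are critical points of
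\[
E(\psi)=\int_{-L}^0\Big(\frac d2\psi'^2-F(\psi)\Big)dy+\frac12\psi(0)^2 .
\]
We shall see that a positive steady state exists exactly when $L\ge L_1$, and that $E$ takes negative values exactly when $L>L_2$.

\subsection{Data with $O(1)$ support}
We say that $w$ \emph{spreads} if there is $c>0$ such that, for all large $t$, $w(t,\cdot)>\theta$ at some point with $|x|\ge ct$. Put $\Lambda=\operatorname{Lip}f$ and $c_0=d+\Lambda$.

\begin{thm}\label{thm1}
Fix an initial datum, independent of $D$, and let $w$ solve \eqref{empty}.
\begin{enumerate}
\item[(i)] If $w\to0$ uniformly, extinction occurs for all large $D$. When $L\le L_2$, this is the case for every datum.
\item[(ii)] Otherwise invasion occurs for all large $D$, and $cD^{1/3}\le T_D\le CD^{1/3}\log D$.
\item[(iii)] If $w$ spreads, there is $\tau_*\in(0,\infty)$ such that
\[
T_D\sim\tau_*D^{1/3}\qquad\text{as }D\to\infty .
\]
For $\tau<\tau_*$ and large $D$, one has $v\le\theta$ whenever $t\le\tau D^{1/3}$ and $|x|\ge c_0t+C_\tau$.
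\item[(iv)] When $L>L_2$, there are $M',\delta'>0$ such that $w$ spreads if $v_0\ge1-\delta'$ for $|x|< M'$.
\end{enumerate}
\end{thm}

Thus the conclusion of \cite[Theorem 2.4]{DR} holds if and only if $L>L_2$, and the exponent of the waiting time is $1/3$ in this whole range.

\subsection{The critical size}
For the data $\mu u_0=v_0=\one_{\{|x|\le R\}}$, let
\[
R_-(D)=\sup\{R:\text{extinction occurs}\},\qquad R_+(D)=\inf\{R:\text{invasion occurs}\}.
\]
By comparison, $R_-\le R_+$. Two hypotheses appear in parts of the next theorem.
\begin{enumerate}
\item[(H1)] $f(s)/s$ is nondecreasing on $(0,\theta+\kappa_0]$ for some $\kappa_0>0$.
\item[(H2)] For $L=L_2$, the largest steady state $p$ is the only nonzero steady state with $E=0$. Moreover the principal eigenvalue $\nu$ of $-d\partial_{yy}-f'(p)$, with the boundary conditions of \eqref{empty}, is positive.
\end{enumerate}
Both hold when $f$ is \emph{convex-concave}, that is, when $f''>0$ on $(\theta,s_0)$ and $f''<0$ on $(s_0,1)$ for some $s_0$ (Lemma \ref{cc}). This is the shape of the reaction used in the simulations of \cite{DR}.

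\begin{thm}\label{thm2}
The following holds as $D\to\infty$. In each case $\rho_*\in(0,\infty)$ is a constant that is the same for $R_-$ and $R_+$.
\begin{enumerate}
\item[(i)] If $L<L_1$, then $cD^{1/2}\le R_\pm\le CD^{1/2}$. Under {\rm(H1)}, $R_\pm\sim\rho_*D^{1/2}$.
\item[(ii)] If $L_1\le L<L_2$, then $R_\pm\sim\rho_*D^{1/3}$.
\item[(iii)] If $L=L_2$, then $R_-\to\infty$ and $R_+\le CD^{1/6}\sqrt{\log D}$. Under {\rm(H2)},
\[
R_\pm\sim\frac16\sqrt{\frac d\nu}\,\log D ,
\]
and for $R=\rho\log D$ with $\rho>\frac16\sqrt{d/\nu}$ one has $c\le T_D/(D^{1/3}\log D)\le C$.
\item[(iv)] If $L>L_2$, then $R_\pm\to\rho_*$, the extinction threshold of \eqref{empty}.
\end{enumerate}
Statements (ii)--(iv) also hold, with the same limits, for the data $u_0=0$, $v_0=\one_{\{|x|\le R\}}$.
\end{thm}

\begin{rmq}
We do not compute $\tau_*$ or $\rho_*$, and $\tau_*$ is allowed to depend on the datum. We do not know whether (H1) can be removed. Some condition like (H2) should be needed for the logarithm, since fronts between degenerate wells interact algebraically \cite{BS}. The general upper bound in (iii) is not claimed to be sharp.
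\end{rmq}

\subsection{Bibliographical study and discussion}
For the scalar ignition equation on the line, sharp thresholds were obtained by Zlato\v s \cite{Z}, Du and Matano \cite{DM}, and Muratov and Zhong \cite{MZ}, each under a condition on $f$ near $\theta$. In a shear flow without large plateaus, the critical size grows linearly with the amplitude of the flow \cite{CKR}. In Theorem \ref{thm2} the speed is always of order $\sqrt D$, whereas the growth of the critical size depends on the width. Steady states and waves with absorbing boundary conditions are studied by Berestycki and Graham \cite{BG}.

The closest work is \cite{DR}. Problem \eqref{empty} and the use of the heat kernel of the linear system come from there. The main difficulty for general $f$ and $L$ is that the field may have many steady states, possibly degenerate, which change as the road fills. One then expects terraces \cite{FM,DGM,GR} rather than one front. We do not describe them. Instead we compare solutions with different values of $D$ directly, using half-relaxed limits \cite{BP} and a recursion in the manner of Weinberger \cite{W}. A small increase of the density on the road plays the role of a stability assumption. Other borrowed ideas are credited where they are used.

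\subsection{Organisation of the paper}
Section \ref{s3} contains the basic estimates, and Section \ref{s4} studies \eqref{empty}. Section \ref{s5} gives the orders of magnitude. The limits at the scale $D^{1/3}$ are obtained in Section \ref{s6}. Sections \ref{s7} and \ref{s8} complete the cases $L<L_1$ and $L=L_2$. The heat kernel is treated in the appendix.

\section{Estimates in the field and on the road}\label{s3}
Throughout, $D$ is large and $K=D^{1/3}$. The letters $c,C$ denote positive constants independent of $D$. We extend $f$ by $0$ on $(-\infty,0)$ and by its tangent on $(1,\infty)$. We put $U=\mu u$ and view $W=(U,v)$ as a function on $\R\times\Sigma$, where $\Sigma=\{*\}\sqcup[-L,0]$ and $*$ stands for the road. We write $\langle W\rangle=U/\mu+\int_{-L}^0v\,dy$.

The system obeys the comparison principle \cite{BRR,DR}. In particular $0\le W\le1$ and $v\ge w$, and data that are even and nonincreasing in $|x|$ keep this property. If the datum vanishes for $|x|>R$, comparison with the reflections about vertical lines outside the support (the argument of Jones \cite{J}) gives
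\begin{equation}\label{refl}
W(t,x,\cdot)\le W(t,x',\cdot),\quad w(t,x,\cdot)\le w(t,x',\cdot)\qquad\text{if }|x|\ge|x'|+2R .
\end{equation}
Since $U_t-DU_{xx}$ is bounded, for $t\ge1/2$ the function $U$ is uniformly H\"older in $t$ and $|U_x|\le C/\sqrt D$. Parabolic estimates then give $|\nabla v|\le C$ for $t\ge1$.

\subsection{The field with a prescribed density on the road}
The \emph{field equation} is $v_t-d\Delta v=f(v)$ with $v_y=0$ at $y=-L$. The \emph{road density} of $v$ is $(dv_y+v)|_{y=0}$. Let $S_t^a$ be the semiflow of the field equation with constant road density $a$, and let $S^a=S_1^a$. Thus $w(t)=S^0_tv_0$. The map $(a,\psi)\mapsto S_t^a\psi$ is order preserving and Lipschitz in the sup norm. It will only be used for $|a|,|\psi|\le2$.

Let $0\le v\le1$ solve the field equation for $t_1\le t\le t_2$ and $x$ in an interval $I$. If its road density is at most $a$ there, and $v(t_1)\le\psi$ for $x\in I$, then
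\begin{equation}\label{loc}
v(t,x,y)\le S^a_{t-t_1}\psi(x,y)+Ce^{c_0(t-t_1)-\operatorname{dist}(x,\partial I)}\qquad(x\in I).
\end{equation}
The symmetric lower bound also holds. Indeed, $e^{c_0t\pm x}$ are supersolutions of the equation satisfied by a difference of two solutions. For the same reason, $w\le e^{R+c_0t-|x|}$ if $v_0$ vanishes for $|x|>R$.

Since $f'(\theta)=0$, the constant $\theta$ is linearly stable for $S^\theta_t$. We fix $\theta<\theta_1<\theta_2<1$ such that $S_t^\theta\theta_2\to\theta$. For $a<\theta$ we have $S^a\theta<\theta$, so $S^a_t\theta_2$ eventually falls below $\theta$, where the equation is linear. Hence
\begin{equation}\label{th2}
S_t^a\theta_2\to a\quad\text{as }t\to\infty,\qquad 0\le a<\theta .
\end{equation}
In particular every positive steady state has maximum larger than $\theta_2$. The \emph{lifetime} of $w$ is
\[
\cT=\inf\{t:\sup w(t)\le\theta_2\}.
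\]
It is finite if and only if $w\to0$ uniformly.

Let $d\beta^2=\Lambda+2$, $\beta>0$, and
\[
h(y)=\frac{\cosh\beta(y+L)}{\cosh\beta L+d\beta\sinh\beta L},\qquad h_0=\min h>0 .
\]
Then $h\le1$, $h'(-L)=0$ and $dh'(0)+h(0)=1$. The next lemma turns extra density on the road into a gain everywhere in the field.

\begin{lem}\label{gain}
(i) For $\delta\ge0$ we have $S_t^{a+\delta}(\psi+\delta h)\ge S^a_t\psi+\delta h$, and
\[
S^{a+2\delta}(\psi+\delta h)\ge S^a\psi+2\delta h,\qquad S^{a-2\delta}(\psi-\delta h)\le S^a\psi-2\delta h .
\]
(ii) There is $\gamma\in(0,1)$, independent of $v_0$, such that for $\delta\in(0,1]$ and $t_1,t\ge1$,
\[
\big(S^\delta_tw(t_1)\big)(x,y)\ge w(t_1+t,x-s,y)+\gamma\delta\qquad\text{if }|s|\le\gamma\delta(t-1).
\]
\end{lem}

\begin{proof}
Let $\cN[z]=z_t-d\Delta z-f(z)$. For $\e(t)\ge0$,
\begin{equation}\label{Nh}
\pm\big(\cN[z\pm\e h]-\cN[z]\big)\le(\dot\e-2\e)h .
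\end{equation}
Taking $\e=\delta$ and $\e=2^t\delta$ proves (i).

For (ii), let $\zeta(t,y)$ solve the heat equation with zero datum and road density $1$. Then $S^\delta_tw(t_1)-w(t_1+t)\ge\delta e^{-\Lambda t}\zeta$. At $t=1$ this is at least $\gamma_1\delta h$, for some $\gamma_1\in(0,1)$. By \eqref{Nh}, the function $w(t_1+t,x-\sigma(t-1),y)+\gamma_1\delta h$ is a subsolution for $t\ge1$ whenever $|\sigma|\sup_{t\ge1}|w_x|\le\gamma_1\delta h_0$.
\end{proof}

\subsection{The density on the road}
Let $\cP_t$ be the semigroup of the system for $W$ when $f=0$. Then
\begin{equation}\label{duh}
W(t)=\cP_tW(0)+\int_0^t\cP_{t-s}\big(0,f(v(s))\big)ds .
\end{equation}
The following is proved in the appendix.

\begin{prop}\label{kernel}
Let $\varphi:\R\times\Sigma\to[0,1]$ vanish for $x$ outside an interval of length $r$. Then $\cP_t\varphi(x,*)\le Cr/\sqrt{Dt}$ for all $t>0$. Moreover, with $k_0=\mu/\sqrt{4\pi(1+\mu L)}$,
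\[
\Big|\sqrt{Dt}\,\cP_t\varphi(x,*)-k_0\int_\R e^{-\frac{(1+\mu L)(x-x')^2}{4Dt}}\langle\varphi(x',\cdot)\rangle\,dx'\Big|\le r\,o(1)
\]
as $\min(t,D)\to\infty$, uniformly in $x$, $r$ and $\varphi$.
\end{prop}

Consequently, if the datum vanishes for $|x|>R$ and $v(s,\cdot)\le\theta$ for $|x|>r(s)$, then
\begin{equation}\label{up}
U(t,x)\le\frac C{\sqrt D}\Big(\frac R{\sqrt t}+\int_0^t\frac{r(s)}{\sqrt{t-s}}\,ds\Big).
\end{equation}

\begin{lem}\label{upper}
Let the datum vanish for $|x|>R$. The constants below do not depend on $R$.
\begin{enumerate}
\item[(i)] For $t\le T$ we have $U\le C_TR/\sqrt{Dt}$ and $0\le v-w\le C_TR/\sqrt D$.
\item[(ii)] If $W(t_1)\le\theta$ for some $t_1$, extinction occurs.
\item[(iii)] Let $0<a<\theta$, and let $R/\sqrt D$ be small depending on $a$. If $U\le a$ for $1\le t\le t_1$, then $v\le a+e^{R+c_0t-|x|}$ for $0\le t\le t_1$.
\item[(iv)] If $t\ge1$ and $(R+t)\sqrt{t/D}\le c$, then $U(t,\cdot)\le C(R+t)\sqrt{t/D}$ and $T_D\ge t$.
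\end{enumerate}
\end{lem}

\begin{proof}
We have $W(t)\le e^{\Lambda t}\cP_tW(0)$, which gives the bound on $U$ in (i). The Robin--Neumann heat kernel of $(-L,0)$ is at most $C_Tt^{-1/2}$, so
\[
v-w\le C_T\int_0^t(t-s)^{-1/2}\sup U(s)\,ds\le C_TR/\sqrt D .
\]
In (ii) the system is linear after $t_1$. So $W(t)\le e^{\Lambda t_1}\cP_tW(0)$, which tends to $0$ uniformly by \eqref{prob}. In (iii) the bound holds for $t\le1$ by (i). Afterwards, $a+e^{R+c_0t\pm x}$ are supersolutions because $f(a)=0$.

For (iv), use (iii) with $a=\theta/2$. As long as $U\le\theta/2$, estimate \eqref{up} holds with $r(s)=R+c_0s+C$. It gives $U\le C(R+t)\sqrt{t/D}<\theta/2$ if $c$ is small. We conclude by continuity. Condition \eqref{launch} fails for $U$ at times $\ge1$, and for $v$ at times $\le1$ by (iii).
\end{proof}

\begin{lem}\label{lower}
There is $t_0$ such that the following holds.
\begin{enumerate}
\item[(i)] For every $\eta>0$ there is $N$ such that $U\ge\theta+\eta$ on $[t,t+N]\times[-N\sqrt D,N\sqrt D]$ implies $T_D\le t+2N$.
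\item[(ii)] If $t_0\le t\le T_D-t_0$ and $|x|\le\sqrt D$, then $v(t,x,0)\le1-c$. If also $\max_yv(t,x,y)\ge\theta+\eta$, then $\int f(v(t,x,y))\,dy\ge c_\eta>0$.
\item[(iii)] Let $s\ge2t_0$ and $s+t_0\le t\le T_D$. Suppose that, for every $t'\in[t-s,t-s/2]$, the set $\{|x|\le\sqrt D:\max_yv(t',x,y)\ge\theta_1\}$ contains an interval of length $r$. Then
\[
1\ge U(t,x)\ge c\,r\sqrt{s/D}\qquad\text{for }|x|\le\sqrt D .
\]
\end{enumerate}
\end{lem}

\begin{proof}
(i) We may assume $\theta+\eta<1$. By \eqref{loc} and $f\ge0$, there is $N_1(\eta)$ such that, if $N\ge N_1$, then $W(t+N_1)\ge\theta+\eta/2$ for $|x|\le(N-1)\sqrt D$. Let $Z$ be the $x$-independent solution of the system with constant datum $\theta+\eta/2$. It increases to a stationary solution. This limit satisfies $\int f\,dy=0$, so it equals $1$. Choose $N_2$ with $Z(N_2)\ge1-\delta_0/2$. By comparison,
\[
Z(N_2)-W(t+N_1+N_2,x,\cdot)\le2e^{(\Lambda+1)N_2-N+1}\cosh(x/\sqrt D).
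\]
It remains to take $N$ large.

(ii) Take $N$ from (i) with $\eta=(1-\theta)/2$. The function $1-U$ is a nonnegative supersolution of $\partial_t-D\partial_{xx}+\mu$, and $|U_x|\le C/\sqrt D$. The Gaussian kernel therefore provides $\e>0$ with the following property. If $U(t,x)\ge1-\e$ for some $t\ge N+2$ and $|x|\le2\sqrt D$, then $U\ge(1+\theta)/2$ on $[t-N-1,t-1]\times[-N\sqrt D,N\sqrt D]$, and so $T_D<t+N$.

Take $t_0\ge N+3$. In the range of (ii), \eqref{loc} then gives $v\le S^{1-\e}1+Ce^{-\sqrt D}\le1-c$. The second assertion follows from $|v_y|\le C$.

(iii) In \eqref{duh}, keep only the reaction in the given intervals. Apply (ii) and the second estimate of Proposition \ref{kernel}, enlarging $t_0$ if necessary.
\end{proof}

\section{The field with an empty road}\label{s4}

\subsection{Steady states}
\begin{lem}\label{widths}
The minima defining $L_1$ and $L_2$ are attained, and $0<L_1<L_2$. A positive steady state exists if and only if $L\ge L_1$. If $L<L_2$, then $E(\psi)>0$ for $\psi\ne0$. If $L=L_2$, then $E\ge0$, and $E$ vanishes at a positive steady state. If $L>L_2$, then $E(\psi)<0$ for some Lipschitz function $0\le\psi<1$.
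\end{lem}

\begin{proof}
A positive steady state is concave and decreasing, with $m=p(-L)\in(\theta,1)$. It satisfies $-dp'=\sqrt{2d(F(m)-F(p))}$, and the Robin condition reads $p(0)=b(m)$. So positive steady states correspond to the solutions of $\ell(m)=L$. The function $\ell$ is continuous and positive. It tends to $\infty$ at $\theta$ and at $1$, by continuous dependence for the differential equation, because the constant solutions $\theta$ and $1$ never meet the Robin condition. Its range is thus $[L_1,\infty)$.

Next, $A'=f\ell$, so $(A/F)'=(f/F)(\ell-A/F)$, which is positive near $1$. Near $\theta$ we have $A\ge c\sqrt F$, so $A/F\to\infty$. Hence $A/F$ has a minimum point $m_2$, and $\ell(m_2)=L_2$. The function $A-L_2F$ is positive near $\theta$ and vanishes at $m_2$. Its derivative $f(\ell-L_2)$ is therefore negative somewhere, which gives $L_1<L_2$.

By truncation it suffices to consider $0\le\psi\le1$. If $\psi\ne0$ and $\psi\le\theta$, clearly $E(\psi)>0$. If $m=\max\psi>\theta$, the usual Modica--Mortola inequality gives
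\[
E(\psi)+LF(m)\ge\int_{\psi(0)}^m\sqrt{2d(F(m)-F(s))}\,ds+\frac{\psi(0)^2}2\ge A(m)\ge L_2F(m).
\]
For $L\ge L_2$, equality holds throughout for the steady state of width $L_2$ and maximum $m_2$, extended by $m_2$ for $y<-L_2$.
\end{proof}

\subsection{Lifetime and spreading}
\begin{prop}\label{life}
\begin{enumerate}
\item[(i)] Let $L<L_2$. There are $a\in(0,\theta/2)$ and $C$ such that, for $R\ge1$, the datum $z_R=a+(1-a)\min(1,e^{R-|x|})$ satisfies $S^a_tz_R\le\theta$ for $t\ge CR$.
\item[(ii)] Let $L=L_2$. Then $\cT<\infty$ for every $v_0$. If $v_0=\one_{\{|x|\le R\}}$ with $R$ large, then $\cT\ge cR^2$.
\item[(iii)] Theorem \ref{thm1}(iv) holds.
\end{enumerate}
\end{prop}

\begin{proof}
Let $E_a$ be the functional $E$ with $\psi(0)^2$ replaced by $(\psi(0)-a)^2$. For a solution $z$ of the field equation with road density $a$, put
\[
\mathsf e(t,x)=\frac d2\int z_x^2\,dy+E_a(z(t,x,\cdot)),\qquad H(t,x)=\frac d2\int z_x^2\,dy-E_a(z(t,x,\cdot)).
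\]
Integration by parts in $y$ gives
\begin{equation}\label{bos}
H_x=\int z_tz_x\,dy,\qquad \mathsf e_t=dH_{xx}-\int z_t^2\,dy .
\end{equation}
This is the localised energy identity used for gradient systems in \cite{BOS}. For the data below, $z-a$ and its derivatives are $O(e^{-|x|})$, locally uniformly in $t>0$. This justifies the integrations in $x$.

(i) By compactness, $E\ge2\eta>0$ on the set $\{0\le\psi\le1,\ \max\psi\ge\theta\}$. Take $0<a<\min(\eta,\theta/2)$. Then $E_a\ge\eta$ on this set, and $E_a(\psi)\ge0$ if $\psi\le\theta$. Let $z=S_t^az_R$ and $\cE=\int_0^\infty\mathsf e\,dx$. Then $\cE\ge0$, $\cE(1)\le CR$ and $\dot\cE=-\|z_t\|_2^2$, with norms taken over $x>0$. Since $z$ is monotone there, $\|z_x\|_2^2\le L\sup|z_x|\le C$ for $t\ge1$. As long as $\sup z(t)>\theta$,
\[
\eta\le E_a(z(t,0,\cdot))=-H(t,0)=\int_0^\infty\!\!\int z_tz_x\,dy\,dx\le C\|z_t\|_2 .
\]
So $\dot\cE\le-c$, and this can last a time $CR$ at most.

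(ii) Let $z$ be as above with $a=0$. Then $\mathsf e\ge0$ and $\int_1^\infty\|z_t\|_2^2dt<\infty$. By \eqref{bos},
\begin{equation}\label{moment}
\frac{\mathrm d}{\mathrm dt}\int_0^\infty x\,\mathsf e\,dx\le-d\,E(z(t,0,\cdot))\le0 .
\end{equation}
Suppose that $\sup z(t)>\theta$ for all $t$, and choose $x(t)>0$ with $\max_yz(t,x(t),y)=\theta/2$. On an interval of fixed length around $x(t)$ we have $\theta/4\le\max_yz\le\theta$, and so $\mathsf e\ge c$. By \eqref{moment}, $x(t)$ is bounded for $t\ge1$.

By \eqref{moment} again, $E(z(t_n,0,\cdot))\to0$ for some $t_n\to\infty$. Along a subsequence, $z(t_n)$ converges in $C^2_{loc}$ to a stationary solution $z_\infty$. The function $q=z_\infty(0,\cdot)$ minimises $E$, so it is a steady state, and $\max q\ge\theta$. Since $z_\infty\le q$, the strong maximum principle gives $z_\infty\equiv q$. This contradicts the bound on $x(t)$. Every $v_0$ lies below some $z_R$, so $\cT<\infty$.

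The lower bound uses an energy argument of the type of \cite{BK}. Let $p$ be a positive steady state with $E(p)=0$, and let $z\le w$ have datum $p(y)\min(1,(R-|x|)_+)$. Its energy $\int_\R\mathsf e\,dx$ is bounded independently of $R$ and $t$. Put $\e=L\theta/5$. Positive steady states have integral at least $L\theta/2$, so by compactness $E(\psi)\ge c$ when $\e\le\int\psi\le2\e$. Let $\Gamma$ be smooth, equal to $0$ on $[0,\e]$ and to $1$ on $[2\e,\infty)$. Set $I(t)=\int_\R\Gamma(\int z\,dy)\,dx$. The set of $x$ where $\Gamma'\ne0$ has bounded measure, so $|\dot I|\le C\|z_t\|_2$. Hence $I(t)\ge2R-2-C\sqrt t$. On the other hand $I(\cT+C)=0$ by \eqref{th2}.

(iii) We use a weighted energy, as in \cite{MZ}. Take $\psi$ from Lemma \ref{widths} and $\delta'=1-\max\psi$. Let $z\le w$ have datum $\psi(y)\min(1,(M'-|x|)_+)$, with $M'$ so large that $\int_\R\mathsf e(0,x)dx<0$. For small $\sigma>0$, the function $\Phi(t)=\int_\R e^{\sigma(x-\sigma t)/d}\,\mathsf e\,dx$ is negative at $t=0$. By \eqref{bos},
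\[
\dot\Phi=-\iint e^{\sigma(x-\sigma t)/d}(z_t+\sigma z_x)^2\le0 .
\]
If $z(t)\le\theta$ for $x\ge X$, then $\mathsf e\ge0$ there, and $\Phi(0)\ge\Phi(t)\ge-Ce^{\sigma(X-\sigma t)/d}$. So $X\ge\sigma t-C$.
\end{proof}

\section{Orders of magnitude}\label{s5}

\subsection{A long lifetime forces invasion}
\begin{prop}\label{survive}
There is $C_0$ such that the following holds. If the datum vanishes for $|x|>K$ and $\cT\ge C_0K\log D$, then $T_D\le C_0K\log D$.
\end{prop}

\begin{proof}
Suppose that $\cT,T_D\ge T:=C_0K\log D$. For $1\le t<T$, by \eqref{refl}, $w(t)>\theta_2$ at a point with $|x|\le2K$. So $\max_yw\ge\theta_1$ on an interval of fixed length $2r_1$ centred there. Put $X(t)=\sqrt D-(c_0+1)t$, which exceeds $\sqrt D/2$ on $[0,T]$. We construct $r_j\le\sqrt D/4$ such that
\begin{equation}\label{Hj}
v(t,x,y)\ge w(t,x-s,y)\qquad\text{for }2jK\le t\le T,\quad|x|\le X(t),\quad|s|\le r_j-r_1 .
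\end{equation}
This holds for $j=1$. Assume it for some $j$ with $(2j+2)K\le T$. Lemma \ref{lower}(iii), over time spans of length $K$, gives
\[
1\ge U(t,x)\ge\delta:=c\,r_j/K\qquad\text{for }(2j+1)K\le t\le T,\quad|x|\le\sqrt D .
\]
In particular $r_j\le K/c$. Apply Lemma \ref{gain}(ii) from time $t_1=(2j+1)K$ to each translate of $w$ in \eqref{Hj}, and use \eqref{loc} on $[-X(t_1),X(t_1)]$. For $t\ge t_1+K$ and $|x|\le X(t)$, the error is at most $Ce^{-K}\le\gamma\delta$. We obtain \eqref{Hj} at rank $j+1$, with
\[
r_{j+1}=r_j+\gamma\delta K/2=(1+\gamma c/2)\,r_j\le CK .
\]
This geometric growth contradicts $r_j\le K/c$ after $C\log D$ steps. It suffices to take $C_0$ large.
\end{proof}

\subsection{Fixed data}\label{s52}
If $w\to0$, Lemma \ref{upper}(i) and (ii) give extinction for large $D$. With Proposition \ref{life}, this proves Theorem \ref{thm1}(i). Otherwise $\cT=\infty$, and Theorem \ref{thm1}(ii) follows from Proposition \ref{survive} and Lemma \ref{upper}(iv).

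Suppose that $w$ spreads. By \eqref{loc} and \eqref{th2}, if $w(t)\le\theta_2$ for $|x|\ge X$, then $w(t+C)\le\theta$ for $|x|\ge X+C'$. Together with \eqref{refl}, this shows that $\max_yw(t,x,y)\ge\theta_2$ for $|x|\le ct$ and large $t$. Lemma \ref{lower}(iii) with $s=t/2$ gives
\begin{equation}\label{t32}
1\ge U(t,0)\ge c\,t^{3/2}D^{-1/2}\qquad\text{for }C\le t\le T_D .
\end{equation}
Thus $cK\le T_D\le CK$.

\subsection{Data of size $R$}\label{s53}
The lower bounds in this subsection hold for all data supported in $\{|x|\le R\}$. For $L\ge L_1$, the upper bounds use only $v_0=\one_{\{|x|\le R\}}$.

\emph{Case $L<L_1$.} The function $S^0_t1$ decreases to a steady state, hence to $0$. Choose $t_1$ with $S^0_{t_1}1\le\theta/2$. Lemma \ref{upper}(i) gives $W(t_1)\le\theta$ if $R\le c\sqrt D$. Theorem A gives $R_+\le M\sqrt D$.

\emph{Case $L_1\le L<L_2$.} Let $R=\rho K$, and take $a$ and $C$ from Proposition \ref{life}(i). If $\rho$ is small, Lemma \ref{upper} gives $v(1)\le z_{2R}$ and $U\le a$ for $1\le t\le1+2CR$. So $W(1+2CR)\le\theta$, and extinction occurs.

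Conversely, let $p$ be a positive steady state. By \eqref{loc},
\begin{equation}\label{plateau}
w\ge p-Ce^{c_0t+|x|-R} .
\end{equation}
Hence $\max_yv\ge\theta_1$ for $|x|\le R/2$ and $t\le R/(4c_0)$. If $T_D=\infty$, Lemma \ref{lower}(iii) yields $R^{3/2}\le C\sqrt D$, that is, $\rho\le C$. Thus $cK\le R_\pm\le CK$.

\emph{Case $L=L_2$.} Theorem \ref{thm1}(i) gives $R_-\to\infty$. Propositions \ref{life}(ii) and \ref{survive} give $R_+\le C\sqrt{K\log D}$.

\emph{Case $L>L_2$.} Let $\rho_*$ be the supremum of the $R$ for which $w\to0$. It is positive because $w(1)\le CR$, and finite by Proposition \ref{life}(iii). Theorem \ref{thm1}(i) and (ii) give $R_\pm\to\rho_*$.

\section{Limits at the scale $D^{1/3}$}\label{s6}

\subsection{Limits along a sequence}
Fix $T>0$ and $\rho_1\ge0$, and let $N=\rho_1+c_0T+1$. Let $\chi(\xi)$ be smooth, even and nonincreasing in $|\xi|$, equal to $1$ for $|\xi|\le N$ and to $0$ for $|\xi|\ge N+1$.

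Take $D_n\to\infty$, $K_n=D_n^{1/3}$, and data supported in $\{|x|\le R_n\}$ with $R_n/K_n\to\rho\le\rho_1$. The data are either independent of $n$, or even and nonincreasing in $|x|$. Let $(U_n,v_n)$ solve the \emph{truncated system}, in which $f(v)$ is replaced by $\chi(x/K_n)f(v)$. It lies below the true solution. On $[0,TK_n]$ the function $v_n$ lies above the corresponding $w$, because $w\le\theta$ where $\chi\ne1$. The monotonicity and regularity properties stated at the start of Section \ref{s3} remain valid.

After extraction, $\chi(\xi)\int f(v_n(K_n\tau,K_n\xi,y))\,dy$ converges weakly-$*$ to a bounded function $g(\tau,\xi)\ge0$. Define
\[
G(\tau)=\int_\R g(\tau,\xi)\,d\xi,\qquad a(\tau)=k_0\int_0^\tau\frac{G(s)}{\sqrt{\tau-s}}\,ds .
\]
The function $a$ is continuous and $a(0)=0$. For $0<\tau<T$, let $\ov(\tau,\xi,y)$ and $\uv(\tau,\xi,y)$ be the limsup and the liminf of $v_n(K_n\tau',K_n\xi',y)$ as $n\to\infty$ and $(\tau',\xi')\to(\tau,\xi)$. We often omit $y$.

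These functions are uniformly Lipschitz in $y$, even in $\xi$, and nonincreasing in $|\xi|$. For fixed data the last two properties follow from \eqref{refl}. They are respectively upper and lower semicontinuous. A strict upper bound on $\ov$ by a continuous function, on a compact set, holds for the rescaled $v_n$ near that set when $n$ is large. The same is true of lower bounds on $\uv$.

\begin{lem}\label{lim}
\begin{enumerate}
\item[(i)] Uniformly for $1\le t\le TK_n$, we have $U_n(t,x)\le a(t/K_n)+o(1)$ for all $x$, and $U_n(t,x)=a(t/K_n)+o(1)$ for $|x|\le D_n^{3/5}$.
\item[(ii)] Suppose that $a<\theta$ on $[0,\tau]$. For large $n$, the truncated and true solutions agree up to time $\tau K_n$, with $v_n\le\theta$ for $|x|\ge R_n+c_0t+C$, and $T_{D_n}\ge\tau K_n$.
\item[(iii)] If $a(\tau)>\theta$ and $\tau<T$, then $T_{D_n}\le\tau K_n+O(1)$.
\item[(iv)] For $|\xi|<N$ and $t>0$,
\[
S_t^{a(\tau)}\ov(\tau,\xi)\ge\ov(\tau,\xi),\qquad S_t^{a(\tau)}\uv(\tau,\xi)\le\uv(\tau,\xi),\qquad\uv(\tau,\xi)\ge a(\tau).
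\]
If $a(\tau)<\theta$ and $\ov(\tau,\xi)\le\theta_2$, then $\ov(\tau,\xi)\le a(\tau)$.
\item[(v)] Almost everywhere, $\uv(\tau,\xi,0)\le a(\tau)+g(\tau,\xi)\le\ov(\tau,\xi,0)$.
\end{enumerate}
\end{lem}

\begin{proof}
Insert Proposition \ref{kernel} in \eqref{duh}, and note that $\sqrt{D_nK_n}=K_n^2\gg D_n^{3/5}$. The datum contributes $O(K_n/\sqrt{D_n})$. The times with $t-s\le\e K_n$ contribute $O(\sqrt\e)$. For the other times the Gaussian factor is at most $1$, and it tends to $1$ when $|x|\le D_n^{3/5}$. This gives (i). The convergence is uniform because the Abel integrals of uniformly bounded functions are equicontinuous.

Statement (ii) follows from (i) and Lemma \ref{upper}(iii), whose proof applies to the truncated system. Statement (iii) follows from (i) and Lemma \ref{lower}(i).

For (iv), fix $\e>0$. Near $(\tau,\xi)$, in rescaled variables, we have $v_n\le\ov(\tau,\xi)+\e$ and $U_n\le a(\tau)+\e$ for large $n$. By \eqref{loc}, $\ov(\tau,\xi)\le S_t^{a(\tau)+\e}(\ov(\tau,\xi)+\e)$. Let $\e\to0$, and argue in the same way for $\uv$. The other assertions follow by letting $t\to\infty$, using $\liminf S^a_t0\ge a$ and \eqref{th2}.

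Finally,
\[
(\partial_t-d\partial_{xx})\int v_n\,dy=U_n-v_n|_{y=0}+\chi\int f(v_n)\,dy .
\]
After rescaling, the left side tends to $0$ in distributions. So $v_n|_{y=0}$ converges weakly to $a+g$, and (v) follows from Fatou's lemma.
\end{proof}

\subsection{A jump between two states}
Given a jump and a speed $c$, the next lemma produces one function $q$ that separates a lower solution, to the right of $x=ct$, from an upper solution, to the left. The constant $B$ does not depend on $c$.

\begin{lem}\label{jump}
For $\delta\in(0,1/5)$ there is $B>0$ with the following property. Let $b\in[0,1]$ and $c\in\R$. Let $0\le Q\le P\le1$ be continuous functions of $y$ with $S^bQ\ge Q$ and $S^bP\le P$. Then there are a function $q(y)$ and a number $x_1>0$ for which (a) and (b) below hold. There, $j\ge1$ is any integer, $0\le v\le1$ is any solution of the field equation on $[0,j]\times[X_1,X_2]$, $U$ is its road density, and $X_1+jB\le\bar x\le X_2-jB$.
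\begin{enumerate}
\item[(a)] Suppose that $U\le b-2\delta$, that $v(0)\le P-\delta h$, and that $v(0)\le Q-\delta h$ for $x\ge0$. Then $v(j,\bar x)\le q-\frac32\delta h$ if $\bar x\ge cj+2x_1$.
\item[(b)] Suppose that $U\ge b+2\delta$, that $v(0)\ge Q+\delta h$, and that $v(0)\ge P+\delta h$ for $x\le0$. Then $v(j,\bar x)\ge q+\frac32\delta h$ if $\bar x\le cj-2x_1$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\mathcal S\psi(x,y)=(S^b\psi)(x+c,y)$. By \eqref{loc} there are $B_1,\e>0$ such that $|\mathcal S\psi_1-\mathcal S\psi_2|\le\delta h_0/4$ at $x$ whenever $|\psi_1-\psi_2|\le\e$ on $[x-B_1,x+B_1]$.

Consider the map that sends $\psi$ to the function equal to $P$ for $x\le-x_1$, to $\mathcal S\psi$ for $|x|<x_1$, and to $Q$ for $x\ge x_1$. It is order preserving. It maps the set of functions $Q\le\psi\le P$ that are nonincreasing in $x$ into itself. Its iterates starting from $P$ thus decrease to a fixed point $\psi$.

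For $|x|<x_1$ this function is Lipschitz, uniformly in $x_1$, and $\int\psi\,dy$ is monotone and bounded. So, if $x_1$ is large, there is an interval $[x_0-B_1,x_0+B_1]\subset(-x_1,x_1)$ with $\psi(x_0-B_1,\cdot)-\psi(x_0+B_1,\cdot)\le\e$. Put
\[
q=\psi(x_0,\cdot),\qquad\psi^+=\max(\psi,q),\qquad\psi^-=\min(\psi,q).
\]
We claim that
\begin{equation}\label{almost}
\mathcal S\psi^+\le\psi^++\delta h_0/4,\qquad\mathcal S\psi^-\ge\psi^--\delta h_0/4 .
\end{equation}
For $x\le-x_1$ we have $\mathcal S\psi^+\le P=\psi^+$. For $-x_1<x\le x_0$, use $\mathcal S\psi=\psi$ and the fact that $\psi^+-\psi\le\e$ to the left of $x_0+B_1$. For $x\ge x_0$, the function $\mathcal S\psi^+$ is nonincreasing while $\psi^+=q$. The second inequality is symmetric.

Choose $B$ so that the error in \eqref{loc}, after unit time and at distance $B$, is at most $\delta h_0/4$. In case (a), $v(0,x)\le\psi^+(x-x_1)-\delta h$. By Lemma \ref{gain}(i), each unit of time turns the margin $\delta h$ into $2\delta h$. The errors in \eqref{loc} and \eqref{almost} remove at most $\delta h/2$. By induction,
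\[
v(i,x)\le\psi^+(x-x_1-ci)-\tfrac32\delta h\qquad\text{on }[X_1+iB,X_2-iB],\quad1\le i\le j .
\]
This proves (a). For (b), use $\psi^-(x+x_1-ci)$ in the same way.
\end{proof}

\subsection{Comparison of two sequences}
Consider two sequences as above, with the same $T$ and $\chi$. Objects attached to the second carry a prime. No relation between $D_n$ and $D_n'$ is assumed.

\begin{prop}\label{comp}
Let $\sigma\in(0,T)$ and $\eta\in(0,1/4)$. Suppose that $a'(\sigma)>0$ and that, for some $t_1\ge1$, some $\e>0$ and all large $n$,
\begin{equation}\label{start}
v_n(t_1,x,y)\le\uv'(\sigma,\rho+2\eta,y)-\e\qquad\text{for all }x,y .
\end{equation}
Let $\tau_1<T-\sigma$ be such that $a<\theta$ on $[0,\tau_1)$. Then $a'(\sigma+\tau)>a(\tau)$ on $[0,\tau_1]$. Moreover $\ov(\tau,0)\le\uv'(\sigma+\tau,\xi)$ for $0<\tau<\tau_1$ and $|\xi|<\eta$.
\end{prop}

\begin{proof}
Put $z(\tau)=a'(\sigma+\tau)-a(\tau)$ and $V(\tau,\xi)=\uv'(\sigma+\tau,\xi+\eta)$. Let $\tau_2$ be the first zero of $z$ in $[0,\tau_1]$, or $\tau_1$ if there is none. Fix $\tau_3<\tau_2$, and $\delta>0$ with $4\delta<\e$ and $5\delta<\min_{[0,\tau_3]}z$. We prove that, for $0<\tau\le\tau_3$,
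\begin{equation}\label{gap}
\ov(\tau,\xi)+3\delta h\le V(\tau,\xi')\qquad\text{whenever }0\le\xi<N-\eta,\quad-\eta\le\xi'<\xi .
\end{equation}
By monotonicity it suffices to consider $\xi'$ close to $\xi$. The inequality is automatic if $\xi>\rho+c_0\tau$, in particular if $\xi\ge N-1$. Indeed, Lemma \ref{lim}(ii) and (iv) then give $\ov\le a(\tau)$ and $V\ge a'(\sigma+\tau)$.

\smallskip
\emph{Step 1. Small $\tau$.} Let $P_0=\uv'(\sigma,\rho+2\eta)$. Lemmas \ref{lim}(iv) and \ref{gain}(i), with $a'(\sigma)>5\delta$, give $S_t^\delta(P_0-4\delta h)\le P_0-4\delta h$. For small $\tau$ and large $n$ we have $U_n\le\delta$ on $[1,2\tau K_n]$. By \eqref{start}, $\ov(\tau,\cdot)\le P_0-4\delta h$. By lower semicontinuity, $V(\tau,\rho+\eta)\ge P_0-\delta h$ for small $\tau$. This gives \eqref{gap} for $\xi\le\rho+\eta$. The other values of $\xi$ are covered as soon as $c_0\tau<\eta$.

\smallskip
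\emph{Step 2. If \eqref{gap} holds at $\tau<\tau_3$, it holds slightly later.} Let $b=\frac12(a(\tau)+a'(\sigma+\tau))$. Near $\tau$ we have $a<b-2\delta$ and $a'(\sigma+\cdot)>b+2\delta$. Fix $\xi_0\in[0,N-1]$ and define, using one-sided limits,
\[
Q=\ov(\tau,\xi_0+)+\tfrac32\delta h,\qquad P=V(\tau,\xi_0-)-\tfrac32\delta h .
\]
Then $Q\le P$ by \eqref{gap}. Lemmas \ref{lim}(iv) and \ref{gain}(i) give $S^bQ\ge Q$ and $S^bP\le P$. For small $r$ and $\xi\in J=[\xi_0-r,\xi_0+r]$, \eqref{gap} and monotonicity yield
\[
\ov(\tau,\xi)\le V(\tau,\xi_0-2r)-3\delta h<P-\delta h,\qquad
V(\tau,\xi)\ge\ov(\tau,\xi_0+2r)+3\delta h>Q+\delta h .
\]
In $J$ we also have $\ov(\tau,\xi)<Q-\delta h$ for $\xi>\xi_0$, and $V(\tau,\xi)>P+\delta h$ for $\xi<\xi_0$.

Let $0<s<r/(2B)$ be so small that the bounds on $a$ and $a'$ hold on $[\tau,\tau+s]$. Let $\xi'<\xi$ lie within $r/2$ of $\xi_0$. Choose $c\in\R$ and $\kappa\in(0,r)$ with $\xi'+\kappa<\xi_0+cs<\xi-\kappa$.

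Apply Lemma \ref{jump}(a) to $v_n$ on $K_nJ$, with origin at $K_n(\xi_0+\kappa)$. Apply (b) to $v_n'$ on $K_n'(J+\eta)$, with origin at $K_n'(\xi_0+\eta-\kappa)$. Any starting times within distance $1$ of $K_n\tau$ and $K_n'(\sigma+\tau)$ are allowed, so the restriction to integer durations is harmless. Since $q$ and $x_1$ do not depend on $n$, we get
\[
\ov(\tau+s,\xi)+\tfrac32\delta h\le q\le V(\tau+s,\xi')-\tfrac32\delta h .
\]
The admissible range of $s$ does not depend on $\xi,\xi'$. A finite covering of $[0,N-1]$ ends this step.

\smallskip
\emph{Step 3. If \eqref{gap} holds on $(0,\tau_0)$ with $\tau_0\le\tau_3$, it holds at $\tau_0$.} Let $\xi\in[0,N-1]$ and $\xi'=\xi-3r$, with $r$ small. Take $\tau<\tau_0$ close to $\tau_0$, with $\tau_0-\tau<r/(2B)$. Define $b$ as before, and
\[
Q=\ov(\tau,(\xi-r)_+)+\tfrac32\delta h\ \le\ P=V(\tau,\xi-2r)-\tfrac32\delta h .
\]
Then $\ov(\tau,\cdot)<Q-\delta h$ on $[\xi-r,\xi+r]$, and $V(\tau,\cdot)>P+\delta h$ on $[\xi'-r,\xi'+r]$. Use Lemma \ref{jump} with $c=0$. Place the origin at the left end of the first interval for (a), and at the right end of the second for (b). This gives \eqref{gap} at $\tau_0$. So \eqref{gap} holds on $(0,\tau_3]$.

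\smallskip
\emph{Step 4. Back to the road.} Take $\xi'=\xi-\eta$ in \eqref{gap} and use Lemma \ref{lim}(v). We find $g'(\sigma+\tau,\xi)\ge g(\tau,\xi)-z(\tau)$ almost everywhere for $|\xi|\le N-1$. For the other $\xi$, $g=0$. Since $\tau_3<\tau_2$ is arbitrary,
\[
\Phi(\tau):=G'(\sigma+\tau)-G(\tau)+2Nz(\tau)\ge0\qquad\text{a.e. on }(0,\tau_2).
\]
Extend $a$ and $G$ by $0$ on $[-\sigma,0)$. There $\Phi\ge0$, and $\Phi\not\equiv0$ because $z(0)>0$. With convolutions starting at $-\sigma$,
\[
z+2Nk_0\,\tau^{-1/2}*z=k_0\,\tau^{-1/2}*\Phi .
\]
Hence $z=\mathcal R*\Phi$, where the Laplace transform of $\mathcal R$ is
\[
\frac{k_0\sqrt\pi}{\sqrt\lambda+2Nk_0\sqrt\pi}=k_0\sqrt\pi\int_0^\infty e^{-2Nk_0\sqrt\pi s}\,e^{-s\sqrt\lambda}\,ds .
\]
Now $e^{-s\sqrt\lambda}$ is the transform of $s(4\pi\tau^3)^{-1/2}e^{-s^2/4\tau}$, so $\mathcal R>0$. Thus $z(\tau_2)>0$, and $z$ has no zero in $[0,\tau_1]$. The last assertion is \eqref{gap} with $\xi=0$.
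\end{proof}

\subsection{End of the proof of Theorem \ref{thm1}}
Suppose that $w$ spreads. By Section \ref{s52}, $\tau_*:=\limsup T_D/K$ is positive and finite. Take $\rho=\rho_1=0$ and $T=\tau_*+2$. Let $D_n'$ realise the limsup, and let $D_n\to\infty$ be arbitrary. We check the hypotheses of Proposition \ref{comp} for any small $\sigma$.

By \eqref{t32} and Lemma \ref{lim}, there is $\delta\in(0,1)$ with $a'>\delta$ on $[\sigma/4,2\sigma]$. Let $\eta=\gamma\delta\sigma/20$, and choose $\sigma_1\in[\sigma/2,\sigma)$ with $c_0(\sigma-\sigma_1)<\eta$. Put $s_n=\sigma_1K_n'$ and $\overline w(t,y)=\max_xw(t,x,y)$. By \eqref{refl}, this maximum is attained in a fixed bounded set. Lemma \ref{gain}(ii), applied from time $\sigma K_n'/4$, and \eqref{loc} on $[-K_n',K_n']$ give
\[
v_n'(s_n,x,y)\ge\overline w(s_n,y)+\gamma\delta/2\qquad\text{for }|x|\le4\eta K_n' .
\]
After a further extraction, which does not change $a'$, the functions $\overline w(s_n)$ converge uniformly. So we can fix one of the times $s_n$, call it $s_*$, such that for all large $n$
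\[
v_n'(s_n,x,\cdot)\ge\overline w(s_*)+\e_1h\qquad\text{for }|x|\le4\eta K_n',\quad\text{where }\e_1=\gamma\delta/4 .
\]

A bounded solution of an autonomous scalar semilinear parabolic equation on a compact interval, with separated Robin or Neumann conditions, converges to a stationary solution \cite{Ma}. So $S^0_t\overline w(s_*)$ converges uniformly to a steady state $q$. Lemma \ref{gain}(i) and \eqref{loc} give $\uv'(\sigma,2\eta)\ge q+\e_1h$. On the other hand, $w(t_1)\le S^0_{t_1-s_*}\overline w(s_*)\le q+\e_1h_0/3$ for some large $t_1$. By Lemma \ref{upper}(i), $v_n(t_1)\le w(t_1)+o(1)$. This proves \eqref{start}.

By Lemma \ref{lim}(ii), $a$ reaches $\theta$ at a first time $\tau_1\le\liminf T_{D_n}/K_n\le\tau_*$. Proposition \ref{comp} gives $a'(\sigma+\tau_1)>\theta$. By Lemma \ref{lim}(iii), $\tau_*\le\sigma+\tau_1$. Letting $\sigma\to0$, we find $\tau_1=\tau_*$. So every sequence $D_n\to\infty$ has a subsequence along which $T_{D_n}/K_n\to\tau_*$ and $a<\theta$ on $[0,\tau_*)$. With Lemma \ref{lim}(ii), this proves Theorem \ref{thm1}(iii).\qed

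\subsection{End of the proof of Theorem \ref{thm2}(ii)}
Define $R_-$ with $\mu u_0=v_0$ and $R_+$ with $u_0=0$. By comparison and Section \ref{s53}, it suffices to show that $\limsup R_+/K\le\liminf R_-/K$.

Suppose not. Then there are $\rho>0$, $\eta\in(0,1/4)$ and two sequences, as follows. In the first, $\mu u_0=v_0=\one_{\{|x|\le\rho K_n\}}$ and extinction fails. In the second, $u_0=0$, $v_0=\one_{\{|x|\le\rho_1K_n'\}}$ with $\rho_1=\rho+4\eta$, and invasion fails. Take $T$ large and $0<\sigma<\min(1,\eta/c_0)$.

Let $p=\lim S^0_t1$ be the largest steady state. By \eqref{plateau}, $\uv'\ge p$ for $\tau\le\sigma$ and $|\xi|\le\rho+2\eta$. There $g'\ge p(0)-a'$, which is positive for small $\tau$. Hence $a'(\sigma)>0$, and
\[
\uv'(\sigma,\rho+2\eta)\ge S^{a'(\sigma)}p>p .
\]
Since $v_n(t_1)\le S^0_{t_1}1+o(1)$, condition \eqref{start} holds for large $t_1$.

Invasion fails for the second sequence, so $a'\le\theta$ by Lemma \ref{lim}(iii). Proposition \ref{comp} then gives $a<\theta$ on $[0,T-\sigma)$. For these $\tau>0$ we have $\max_y\ov(\tau,0,y)>\theta_2$. Otherwise Lemma \ref{lim} would give $W(\tau K_n)\le\theta$ for the true solution, and extinction would follow.

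By Proposition \ref{comp} again, for large $n$,
\[
\max_yv_n'(t,x,y)\ge\theta_1\qquad\text{for }|x|\le\eta K_n'/2,\quad TK_n'/4\le t\le TK_n'/2 .
\]
The true solution is larger, and its waiting time is infinite. Lemma \ref{lower}(iii) gives $\eta\sqrt T\le C$, with $C$ independent of $T$. This is false for large $T$.\qed

\section{Narrow strips}\label{s7}
We finish the proof of Theorem \ref{thm2}(i), assuming (H1). We use the variable $X=x/\sqrt D$. Suppose that
\[
\liminf R_-/\sqrt D<\rho<\rho+3\eta<\limsup R_+/\sqrt D,\qquad0<\eta\le1 .
\]
Let $W_1$ have a fixed Lipschitz datum, depending only on $X$, between $\one_{\{|X|\le\rho\}}$ and $\one_{\{|X|\le\rho+\eta\}}$. For $i=2,3$, let $W_i$ have datum $\one_{\{|X|\le\rho+i\eta\}}$. In Steps 1--3, $D$ is one of the arbitrarily large values for which $W_3$ does not invade.

\smallskip
\emph{Step 1. The energy of $W_3$ is nonnegative.} We drop the index in this step and set
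\[
\cE(t)=\int_\R\Big[\frac{U_X^2}{2\mu}+\frac{(U-v|_{y=0})^2}2+\int\Big(\frac d{2D}v_X^2+\frac d2v_y^2-F(v)\Big)dy\Big]dX,\qquad\mathcal M(t)=\int_\R\langle W\rangle\,dX .
\]
Then $\dot\cE=-\int\langle W_t^2\rangle dX$ and $\dot{\mathcal M}=\iint f(v)$. We have $W\le Ce^{(\Lambda+1)t-|X|}$, so local parabolic estimates give $\cE(1)\le C$ uniformly in $D$.

We claim that, for fixed $D$, $\limsup_{X\to\infty}\sup_{t,y}v\le\theta$. Otherwise $\max_yv(t_n,X_n,y)\ge\theta+\kappa$ with $\kappa>0$ and $X_n\to\infty$, which forces $t_n\to\infty$. Along a subsequence, the translates converge to an entire solution that is nonincreasing in $X$. Its limit as $X\to-\infty$ is an $X$-independent entire solution $Z$ with $\max Z(0)>\theta$.

The mass $\langle Z\rangle$ is bounded and nondecreasing, with derivative $\int f\,dy$. So the limits of time translates of $Z$ at $\pm\infty$ are bounded entire solutions of the linear system. By \eqref{ergo} they are constants $Z_-\le Z_+$, determined by the mass, and they are zeros of $f$. If $Z_-<\theta$, then $Z\le\theta$ by comparison. If $Z_-=Z_+=\theta$, the reaction vanishes and $Z\equiv\theta$. Both cases are excluded, so $Z_+=1$. By monotonicity in $|X|$, \eqref{launch} then holds at some time. This contradiction proves the claim.

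Given $\e>0$, we thus have $f(v)\le\e^2v$ for $|X|\ge X_\e$ and all $t$. By comparison $W\le e^{-\e(|X|-X_\e-2\e t)}$. Hence $\mathcal M(t)=o(t)$.

For $t\ge t_0$ and every $X$, we have $\int F(v)dy\le C\int f(v)dy$. If $\max_yv\le\theta+\kappa_0$, this holds because $f$ is nondecreasing up to $\theta+\kappa_0$. Otherwise it follows from Lemma \ref{lower}(ii), whose bound on $v|_{y=0}$ extends to all $X$ by monotonicity. So $\cE\ge-C\dot{\mathcal M}$. Since $\cE$ is nonincreasing and $\mathcal M=o(t)$, we get $\cE\ge0$.

\smallskip
\emph{Step 2. $W_2$ spends a bounded time above $\theta+\kappa$.} Fix $\kappa>0$, and suppose that $\sup v_2(t)\ge\theta+\kappa$ with $t\ge t_0$. The translates of $W_2$ by at most $\eta$ lie below $W_3$. By Lemma \ref{lower}(ii), $\int f(v_3)dy\ge c_\kappa$ for $|X|\le\eta$. Test the identity
\[
\int f(v_3)\,dy=\langle\partial_tW_3\rangle-\partial_{XX}\Big(\frac{U_3}\mu+\frac dD\int v_3\,dy\Big)
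\]
against a nonnegative cutoff $\zeta(X/N)$, with $\zeta=1$ on $[-1,1]$. We get $2\eta c_\kappa\le C(N|\dot\cE|)^{1/2}+C/N$. Taking $N$ large gives $\dot\cE(t)\le-c_\kappa'$. By Step 1, the set
\[
\mathcal B_\kappa=\{t:\sup v_2(t)\ge\theta+\kappa\}
\]
has measure at most $C_\kappa$, uniformly in $D$.

Moreover $\sup U_2(t)\le e^{-\mu t}+\mu\int_0^te^{-\mu(t-s)}\sup v_2(s)\,ds$, so $\int_0^\infty(\sup U_2-\theta-\kappa)_+dt\le C_\kappa+1/\mu$. Hence $W_2(t)\le\theta+2\kappa$ at some time $t\in[1,C_\kappa']$.

\smallskip
\emph{Step 3. $W_1\le(1-\e_1)W_2$ for $t\ge1$, with $\e_1>0$ independent of $D$.} We have
\[
(W_2-W_1)(1)\ge e^{-\Lambda}\cP_1\one_{\{\rho+\eta<|X|\le\rho+2\eta\}},\qquad W_2(1)\le e^\Lambda\cP_1\one_{\{|X|\le\rho+2\eta\}} .
\]
By \eqref{prob}, the ratio of the two right sides is at least some $\e_0\in(0,1)$. For $|X|\ge\rho+2\eta$ this follows from the monotonicity of the Gaussians. For the other $X$ it follows from $\inf_z\mathbb P_z(\alpha_1\ge1/2)>0$.

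Let $\e(1)=\e_0$ and $\dot\e=-2\Lambda\e\one_{\mathcal B_{\kappa_0}}$. The quantity $(1-\e)f(v_2)-f((1-\e)v_2)$ is always at least $-2\Lambda\e v_2$. By (H1) it is nonnegative when $t\notin\mathcal B_{\kappa_0}$. So $(1-\e(t))W_2$ is a supersolution, and we may take $\e_1=\e_0e^{-2\Lambda C_{\kappa_0}}$.

\smallskip
\emph{Step 4. Conclusion.} Choose $\kappa$ with $(1-\e_1)(\theta+2\kappa)\le\theta-\kappa$. Then $W_1\le\theta-\kappa$ at a time bounded independently of $D$. By \eqref{prob}, the semigroups for two diffusivities $D$ and $D'$, written in the variable $X$, satisfy
\[
\|\cP^D_t\varphi-\cP_t^{D'}\varphi\|_\infty\le C\sqrt{t/\min(D,D')}\,\operatorname{Lip}_X\varphi .
\]
Also $\operatorname{Lip}_XW_1(t)\le Ce^{\Lambda t}$. By \eqref{duh} and Gronwall's lemma, the two solutions $W_1$ differ by $O(\min(D,D')^{-1/2})$ on bounded time intervals. So $W_1$ falls below $\theta$ for \emph{every} large diffusivity. This contradicts $\liminf R_-/\sqrt D<\rho$.\qed

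\section{The critical width}\label{s8}
In this section $L=L_2$. Until Section \ref{s85} we assume (H2) and put $\lambda=\sqrt{\nu/d}$. The edges of the burning zone attract each other exponentially weakly, as in \cite{CP}. The critical size is reached when the lifetime, which is about $e^{2\lambda R}$, is about $D^{1/3}$.

\subsection{The standing wave}
\begin{lem}
Problem \eqref{empty} has a stationary solution $\phi(\xi,y)$ with $\phi(-\infty,\cdot)=p$, $\phi(+\infty,\cdot)=0$ and $\phi_\xi<0$ on the closed strip. The function $\varkappa=\phi_{\xi\xi}/\phi_\xi$ is bounded, and it tends to $\lambda$ as $\xi\to-\infty$, uniformly in $y$.
\end{lem}

\begin{proof}
The solution $z$ with datum $p(y)\min(1,(-x)_+)$ is nonincreasing in $x$. Its energy is finite, nonnegative and nonincreasing. Translate $z(t_n)$, with $t_n\to\infty$, so that $\max_yz=\theta$ at $x=0$. A subsequence converges to a monotone stationary solution $\phi$ of finite energy. Its limits at $\mp\infty$ are steady states with $E=0$, so they are $p$ and $0$. The strong maximum principle and Hopf's lemma give $\phi_\xi<0$. Harnack's inequality up to the boundary and elliptic estimates bound $\varkappa$.

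Let $\varphi>0$ be the eigenfunction for $\nu$, and $J(\xi)=-\int\phi_\xi\varphi\,dy$. Then $J''=(\lambda^2+o(1))J$ at $-\infty$. The bounded function $j=J'/J$ satisfies $j'=\lambda^2-j^2+o(1)$, so it tends to $\lambda$ or $-\lambda$. Since $J$ is bounded, the limit is $\lambda$.

Any limit of $-\phi_\xi(\xi_n+\cdot,\cdot)/J(\xi_n)$, with $\xi_n\to-\infty$, thus solves $-d\Delta\psi=f'(p)\psi$ and is $O(e^{\lambda\xi})$ on the whole strip. Expand it in the eigenfunctions in $y$. The higher modes are combinations of $e^{\pm\lambda'\xi}$ with $\lambda'>\lambda$, so they vanish. The limit is therefore a positive multiple of $e^{\lambda\xi}\varphi$.
\end{proof}

\subsection{Sub and supersolutions}
We adapt the construction of Fife and McLeod \cite{FM}. Let $k$ be a smooth, bounded, nondecreasing function on $\R$ with $\inf k>0$. Given $r=r(t)$, set
\[
\Theta(x)=\int_0^{|x|}k(x'-r)\,dx',\qquad\xi=-r+\int_0^{|x|}\tanh\Theta(x')\,dx' .
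\]
Then $1-\xi_x^2=\sech^2\Theta$ and $\xi_{xx}=k(|x|-r)\sech^2\Theta$. Also $\partial_r\Theta=k(-r)-k(|x|-r)\in[-\sup k,0]$. Uniformly in $r\in\R$, it follows that
\[
|x|-r-C\le\xi\le|x|-r,\qquad1\le-\partial_r\xi\le C_2 .
\]
With $\cN$ as in \eqref{Nh}, the equation for $\phi$ gives
\[
\cN[\phi(\xi,y)]=|\phi_\xi|\Big(|\partial_r\xi|\,\dot r+d\big(k(|x|-r)-\varkappa(\xi,y)\big)\sech^2\Theta\Big).
\]

Let $\varphi_\pm(y)$ solve $-d\varphi_-''-f'(p)\varphi_-=1$ and $-d\varphi_+''=1$, with $\varphi_\pm'(-L)=0$ and road density $1$. Both are positive, the first because $\nu>0$. Let $\Psi(\xi,y)$ be a convex combination of them, with smooth weights depending on $\xi$, equal to $\varphi_\pm$ for $\pm\xi\ge1$. Define
\[
w^\pm=\phi(\xi,y)\pm\e(t)\Psi(\xi,y).
\]
The road density of $w^\pm$ is $\pm\e$. There are $\eta,\omega,C_1>0$ such that, if $0\le\e\le2\eta$, $\dot\e\ge-\omega\e$ and $|\dot r|\le1$, then
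\begin{equation}\label{FM}
\pm\cN[w^\pm]\ge\frac\e2+|\phi_\xi|\Big(\pm|\partial_r\xi|\,\dot r\pm d(k-\varkappa)\sech^2\Theta-C_1\e\Big).
\end{equation}
Indeed, for large $|\xi|$ the correction contributes at least $\e/2$, by the equations for $\varphi_\pm$. For bounded $\xi$ it contributes at least $-C\e$, and there $|\phi_\xi|\ge c$. We reduce $\eta$ so that $2C_1\eta\le1$, $2\eta<\theta$, and $2\eta\max\Psi<\min(\theta/2,\max p-\theta_2)$.

\subsection{Invasion}
Take $k\equiv\lambda_-\in(0,\lambda)$, so that $\partial_r\xi=-1$, and $\e=\eta e^{-\omega t}$. Choose $r(0)=R-C$ so that $w^-(0)\le\one_{\{|x|\le R\}}$, and let
\[
\dot r=-C_1\e-C_3e^{-2\lambda_-R} .
\]
For $t\le e^{2\lambda_-R}/C_3$ we have $r\ge R-C$, with $C$ independent of $C_3$. Where $\varkappa<\lambda_-$ we have $\xi\ge-C$, so $|x|\ge R-C$ and $\sech^2\Theta\le Ce^{-2\lambda_-R}$. Fix $C_3$ large. By \eqref{FM}, $w^-$ is then a subsolution during that time, for large $R$. As $w^-(t,0,-L)>\theta_2$, we get $\cT\ge e^{2\lambda_-R}/C_3$.

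Let $R=\rho\log D$ with $6\lambda\rho>1$, and choose $\lambda_-$ with $6\lambda_-\rho>1$. Proposition \ref{survive} gives invasion, with $T_D\le C_0K\log D$.

\subsection{Extinction and the waiting time}
Let $R=\rho\log D$ and $\lambda_+>\lambda$. Choose $k$ equal to $\lambda_+$ near $-\infty$, with $k(\xi)\ge\max_y\varkappa(\xi,y)+c$ everywhere. Since $\xi\le|x|-r$, we have $k-\varkappa\ge c$ in \eqref{FM}. Recall that $w\le\min(S_t^01,e^{R+c_0t-|x|})$ and $S^0_t1\to p$. By Lemma \ref{upper}(i), there is a fixed $t_1\ge1$ such that $v(t_1)\le\phi+\eta\Psi$, with $r(t_1)=R+C$.

Suppose first that $6\lambda\rho<1$, and take $\lambda_+$ with $6\lambda_+\rho<1$. For a small constant $c_1$, set
\[
a=c_1e^{-2\lambda_+R},\qquad\e=\eta e^{-\omega(t-t_1)}+a,\qquad\dot r=C_1\eta e^{-\omega(t-t_1)}-a .
\]
Then $r\le R+C$, and \eqref{FM} gives
\[
\cN[w^+]\ge a/2+|\phi_\xi|\big(c\sech^2\Theta-(C_1+C_2)a\big).
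\]
For $\xi$ above a fixed constant, $|\phi_\xi|$ is small and this is nonnegative. For the other $\xi$ we have $|x|\le r+C$, so $\Theta\le\lambda_+R+C$, and it is nonnegative if $c_1$ is small.

So $v\le w^+$ as long as $U\le a$, and then $v\le\theta$ for $|x|\ge R+C$. At a time $t_2\le CR/a$, $r$ is so negative that $w^+\le\theta$. On $[t_1,t_2]$, \eqref{up} gives
\[
U\le CR\sqrt{t_2/D}\le CR^{3/2}(aD)^{-1/2}=o(a),
\]
because $a^3D$ is a positive power of $D$, up to a constant. By continuity, $U\le a$ on the whole of $[t_1,t_2]$. Thus $W(t_2)\le\theta$, and extinction occurs.

Now let $\rho>0$ be arbitrary. For a large constant $B$, set
\[
a(t)=\frac{BR}Ke^{Bt/K},\qquad\e=\eta e^{-\omega(t-t_1)}+a(t),\qquad\dot r=C_1\e .
\]
By \eqref{FM}, $v\le w^+$ as long as $U\le a(t)\le\eta$. Moreover $r\le CRe^{Bt/K}$, with $C$ independent of $B$. Then \eqref{up} gives $U\le C(D^{-1/6}+B^{-3/2})a(t)<a(t)$. So $U\le a(t)$ from time $t_1$ until $a(t)=\eta$. With Lemma \ref{upper}(iv) for earlier times, this yields $T_D\ge cK\log D$. Theorem \ref{thm2} is proved.\qed

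\subsection{Convex-concave reactions}\label{s85}
\begin{lem}\label{cc}
If $f$ is convex-concave, {\rm(H1)} and {\rm(H2)} hold.
\end{lem}

\begin{proof}
Let $j(s)=f(s)-sf'(s)$, so that $j'=-sf''$. There is $s_1\in(s_0,1)$ such that $j=0$ on $[0,\theta]$, $j<0$ on $(\theta,s_1)$ and $j>0$ on $(s_1,1]$. This gives (H1).

For (H2) we adapt the method of Korman, Li and Ouyang \cite{KLO}. In this proof $y$ is measured from the bottom of the strip. Let $p=p_m$ solve $-dp''=f(p)$ with $p(0)=m$ and $p'(0)=0$. The function $\Xi(m,y)=dp'+p$ vanishes at $y=\ell(m)$, and $\Xi_y<0$ there. So $\ell'(m)=0$ exactly when $\varphi=\partial_mp$ satisfies the Robin condition at $\ell$. Assume this. We show that $\ell''(m)>0$.

The Wronskian $\varphi p''-\varphi'p'$ is the negative constant $-f(m)/d$. At $y=\ell$ it equals $\varphi\,\Xi_y/d$, so $\varphi(\ell)>0$. Its sign also shows that $\varphi/|p'|$ is strictly decreasing. Hence $\varphi>0$. If $\zeta'(0)=0$, Green's formula reads
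\[
\int_0^\ell\varphi\,(-d\zeta''-f'(p)\zeta)=-\varphi(\ell)\,(d\zeta'+\zeta)(\ell).
\]
With $\zeta=p$, $f(p)$ and $\partial_m^2p$ in turn, we obtain
\[
\int j(p)\varphi=0,\qquad d\int f''(p)p'^2\varphi=\varphi(\ell)\,j(b(m)),\qquad\int f''(p)\varphi^3=\varphi(\ell)\,\Xi_y\,\ell''(m).
\]
The first identity forces $b(m)<s_1<m$, so the second integral is nonpositive. Let $\alpha$ be the value of $\varphi^2/p'^2$ at the point where $p=s_0$, or $\alpha=0$ if there is no such point. Then $f''(p)(\varphi^2-\alpha p'^2)$ is nonpositive and not identically zero. So the third integral is negative, and $\ell''(m)>0$.

Thus $\ell$ has exactly one critical point. The equation $\ell=L_2$ has two roots $m_-<m_+$, both simple. The energies of the two steady states are the values of $A-L_2F$ at $m_\pm$, and this function decreases strictly on $[m_-,m_+]$. By Lemma \ref{widths}, the larger state has zero energy and the smaller one does not. The larger state minimises $E$, so $\nu\ge0$. Finally $\nu\ne0$, because $\ell'(m_+)\ne0$.
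\end{proof}

\section*{Appendix: the heat kernel}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}
The $x$-independent linear system generates a Markov process $Y_t$ on $\Sigma$. In $[-L,0]$ it is a reflected Brownian motion, which jumps to $*$ at a rate proportional to its local time at $0$. From $*$ it jumps to $0$ at rate $\mu$. The mass $\langle\cdot\rangle$ is invariant. By the strong maximum principle, $\inf_z\mathbb P_z(Y_t=*)>0$ for $t>0$. Doeblin's theorem then gives
\begin{equation}\label{ergo}
\Big|\mathbb E_z\varphi(Y_t)-\frac{\langle\varphi\rangle}{L+1/\mu}\Big|\le Ce^{-ct}\|\varphi\|_\infty .
\end{equation}

Let $\alpha_t$ be the time spent at $*$ before $t$, and let $\Gamma(s,x)=(4\pi s)^{-1/2}e^{-x^2/4s}$. The horizontal diffusivity is $D$ at $*$ and $d$ elsewhere. The Feynman--Kac formula, applied after a Fourier transform in $x$, yields
\begin{equation}\label{prob}
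\cP_t\varphi(x,z)=\mathbb E_z\int_\R\Gamma\big(D\alpha_t+d(t-\alpha_t),x-x'\big)\,\varphi(x',Y_t)\,dx' .
\end{equation}

\begin{proof}[Proof of Proposition \ref{kernel}]
Let $\pi_*=1/(1+\mu L)$ and $Z_t=\alpha_t/t+(d/D)(1-\alpha_t/t)$. By \eqref{prob},
\[
\sqrt{Dt}\,\cP_t\varphi(x,*)=\int_\R\mathbb E_*\Big[\Gamma\Big(Z_t,\frac{x-x'}{\sqrt{Dt}}\Big)\varphi(x',Y_t)\Big]dx' .
\]
We have $|\Gamma(s,X)-\Gamma(s',X)|\le C|s^{-1/2}-s'^{-1/2}|$, uniformly in $X$. In view of \eqref{ergo}, it suffices to show that $\mathbb E_*|Z_t^{-1/2}-\pi_*^{-1/2}|$ is bounded, and that it tends to $0$ as $\min(t,D)\to\infty$.

Let $J$ be the first holding time at $*$, which is exponential. Then $\alpha_t\ge\min(J,t)$, and this gives the bound for $t\le4$. By \eqref{ergo}, $\mathbb E_z(\alpha_t-\pi_*t)^2\le Ct$, uniformly in $z$. For $t\ge4$, the Markov property at time $1$ and Chebyshev's inequality give
\[
\mathbb E_*\big[Z_t^{-1/2};\,\alpha_t<\pi_*t/2\big]\le\sqrt t\;\mathbb E\big[\min(J,1)^{-1/2}\big]\,\sup_z\mathbb P_z(\alpha_{t-1}<\pi_*t/2)\le\frac C{\sqrt t} .
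\]
On the complementary event $Z_t^{-1/2}$ is bounded, and $Z_t\to\pi_*$ in probability.
\end{proof}

\end{document}
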